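\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\A}{\mathcal{A}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\bC}{\overline{\mathcal{C}}}
\newcommand{\be}{\mathbf{1}}
\newcommand{\ot}{\otimes}
\newcommand{\bt}{\boxtimes}
\DeclareMathOperator{\Vect}{\mathsf{Vec}}
\DeclareMathOperator{\Rep}{\mathsf{Rep}}
\DeclareMathOperator{\Hom}{\mathsf{Hom}}
\DeclareMathOperator{\Irr}{\mathsf{Irr}}
\DeclareMathOperator{\FPdim}{FPdim}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Arf}{Arf}
\DeclareMathOperator{\lk}{lk}
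\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\id}{id}

\begin{document}

\title[Concordance invariants from fusion categories]
{On the concordance invariants coming from fusion categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the Reshetikhin-Turaev link invariants of a modular category are concordance invariants if and only if the category is nilpotent. The same condition is necessary and sufficient for its $3$-manifold invariant to be a homology cobordism invariant. We also treat unitary categories with degenerate braiding, Turaev-Viro invariants, and homology cobordism over subrings of $\mathbb{Q}$. We conclude that, on knots, all these concordance invariants are functions of the Arf invariant.
\end{abstract}

\maketitle

\section{Introduction}

Let $\C$ be a ribbon fusion category. The construction of Reshetikhin and Turaev \cite{RT, T} assigns a number $F(L;\,X_1,\dots,X_s)$ to a link $L\subset S^3$ whose components are colored by objects of $\C$. When $\C$ is modular, it also assigns a number $\tau_\C(M)$ to a closed oriented $3$-manifold $M$. The basic four-dimensional equivalence relations on links and $3$-manifolds are concordance and homology cobordism. It is natural to ask which of these invariants respect them.

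For invariants of finite type the answer is known. Ng \cite{Ng} showed that the only finite type concordance invariant of knots is the Arf invariant. Habegger and Masbaum \cite{HM} showed that rational finite type concordance invariants of string links come from Milnor invariants. These results do not apply to fusion categories, whose invariants are usually not of finite type.

For fusion categories, to our knowledge, only examples were known. Pointed categories see only linking numbers. The Jones polynomial at $\sqrt{-1}$ is given by the Arf invariant \cite{Mur}, and the corresponding $3$-manifold invariant is expressed through Rochlin invariants \cite{KM}. By Stallings' theorem \cite{S}, the number of homomorphisms from $\pi_1(M)$ to a finite nilpotent group is a homology cobordism invariant. Recently Nicosanti, Putrov, and Quenta-Raygada \cite{NPQ} characterized the nilpotency class of a finite group by the Brunnian links that its untwisted Dijkgraaf-Witten theory detects, and related the values on such links to Milnor invariants.

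In this paper we answer the question for all modular categories, unitary or not. We prove that the following three conditions are equivalent:
\begin{enumerate}
\item[(i)] $\C$ is nilpotent in the sense of \cite{GN};
\item[(ii)] the colored link invariants of $\C$ are concordance invariants;
\item[(iii)] $\tau_\C$ is a homology cobordism invariant.
\end{enumerate}
By \cite{DGNO1}, condition (i) means that $\C$ is a product of categories of prime power dimension. For links we also allow a degenerate braiding, provided that transparent objects have positive dimension. This covers all unitary ribbon fusion categories.

The implications from (i) are a categorical counterpart of Stallings' theorem. For the converse we construct ribbon links $L_1, L_2,\dots$, independent of $\C$, such that $L_n$ has $4n+2$ components and, for every modular $\C$,
\begin{equation}
\label{intro formula}
\frac{F(L_n;\,\Omega,\dots,\Omega)}{F(\text{unlink};\,\Omega,\dots,\Omega)}
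=\sum_{X\in\Irr(\C)} \frac{\big(\dim\Hom(\be,\, X\ot (X\ot X^*)^{\ot n})\big)^2}{d_X^{4n}}.
\end{equation}
Here $\Omega$ is the Kirby color and $d_X$ is the dimension of $X$. All terms are non-negative, even when $\C$ is not unitary, and the unit object contributes $1$. So concordance invariance forces the other terms to vanish, which is a condition on the fusion rules.

The paper is organized as follows.

Section~\ref{section 2} contains background on ribbon categories, nilpotency, and quantum invariants.

In Section~\ref{section 3} we show that a nilpotent modular category does not distinguish handles that cancel homologically from handles that cancel geometrically. This gives invariance under homology concordance (Theorem~\ref{invariance}).

In Section~\ref{section 4} we construct the links $L_n$ and prove \eqref{intro formula}.

Section~\ref{section 5} contains the classification for links (Theorem~\ref{main links}) and for $3$-manifolds (Theorem~\ref{main manifolds}). We deduce versions for a single color and for Turaev-Viro invariants.

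In Section~\ref{section 6} we compute the invariants of nilpotent categories on all knots (Theorem~\ref{knots}) and give examples.

\section{Preliminaries}
\label{section 2}

\subsection{Ribbon fusion categories}
\label{section 2.1}

All categories are over $\mathbb{C}$. We refer to \cite{EGNO, DGNO2} for the general theory. Let $\C$ be a ribbon fusion category with twist $\theta$. Let $\Irr(\C)$ be the set of isomorphism classes of its simple objects, and let $\rank(\C)=|\Irr(\C)|$. We write $[W:X]$ for the multiplicity of a simple object $X$ in $W$. The dimensions $d_X$ of simple objects are non-zero real numbers \cite[Section 2]{ENO}. Set
\[
\delta=\sum_{X\in \Irr(\C)} d_X^2,\qquad \Omega=\Omega_\C=\sum_{X\in\Irr(\C)} d_X\, X.
\]
The element $\Omega$ of the complexified Grothendieck ring is called the {\em Kirby color}.

An object is {\em transparent} if its double braiding with every object is the identity. Transparent objects form a symmetric subcategory $\C'$, and $\C$ is {\em modular} if $\C'=\Vect$.

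\begin{definition}
We call $\C$ {\em admissible} if $d_X>0$ for all $X\in\Irr(\C')$. We call $\C$ {\em reduced} if it is modular, or if $\Irr(\C')=\{\be,\psi\}$ with $d_\psi=1$ and $\theta_\psi=-1$.
\end{definition}

Modular categories and unitary ribbon fusion categories are admissible.

Let $\C$ be admissible. The maximal Tannakian subcategory $\Rep(G)\subset\C'$ has trivial twist. The de-equivariantization $\bC$ of $\C$ by $\Rep(G)$ is a reduced ribbon fusion category, and there is a ribbon functor $\Phi:\C\to\bC$ with
\begin{equation}
\label{Phi Omega}
\Phi(\Omega_\C)=|G|\,\Omega_{\bC},
\end{equation}
see \cite{B} and \cite[Section 4]{DGNO2}. If $\C$ is modular then $\bC=\C$.

If $\C$ is reduced and $X$ is simple, then $\be$ is the only transparent simple summand of $X\ot X^*$. Indeed, $\psi\ot X$ has twist $-\theta_X$, so it is not isomorphic to $X$.

\subsection{Nilpotent fusion categories}

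We write $\langle X_1,\dots,X_s\rangle$ for the fusion subcategory generated by given objects. The {\em adjoint subcategory} $\C_{ad}$ is generated by the objects $X\ot X^*$, $X\in\Irr(\C)$. It is the trivial component of the universal grading of $\C$. This grading is faithful, and its group is abelian when $\C$ is braided. Put $\C^{(0)}=\C$ and $\C^{(j+1)}=(\C^{(j)})_{ad}$. The category $\C$ is {\em nilpotent} if $\C^{(j)}=\Vect$ for some $j$ \cite{GN}.

We use the following known facts.
\begin{enumerate}
\item[(N1)] Fusion subcategories and surjective images of nilpotent fusion categories are nilpotent. The center of a nilpotent braided fusion category is nilpotent \cite[Section 4 and Theorem 6.11]{GN}.
\item[(N2)] If $\C$ is nilpotent then $\FPdim(\C)$ is an integer, divisible by $\FPdim(\D)$ for every fusion subcategory $\D$. Moreover, for simple $X$ one has $\FPdim(X)^2\in\mathbb{Z}$ and $d_X=\pm\FPdim(X)$ \cite[Section 8]{ENO}.
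\item[(N3)] A braided fusion category is nilpotent if and only if it is a Deligne product of braided fusion categories of prime power Frobenius-Perron dimension \cite[Theorem 8.28]{ENO}, \cite[Theorem 6.12]{DGNO1}.
\end{enumerate}

The next lemma is a variant of the theorem of Galindo, Rowell, and Wang that acyclic fusion rules are nilpotent \cite{GRW}.

\begin{lemma}
\label{perfect object}
Let $\C$ be a braided fusion category that is not nilpotent. There is a non-invertible simple object $X$ such that
\[
[X\ot (X\ot X^*)^{\ot n}:\be]>0\qquad\text{for all } n\geq\rank(\C).
\]
\end{lemma}
\begin{proof}
If $Y$ is a summand of a product $X_1\ot\cdots\ot X_s$, then $Y\ot Y^*$ is a summand of $\bigotimes_i (X_i\ot X_i^*)$, since $\C$ is braided. Hence, for simple objects $X_i$,
\[
\langle X_1,\dots,X_s\rangle_{ad}=\langle X_1\ot X_1^*,\dots,X_s\ot X_s^*\rangle.
\]
So taking the adjoint subcategory commutes with joins, and a join of nilpotent subcategories is nilpotent.

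Let $\D$ be a minimal non-nilpotent fusion subcategory of $\C$. By the above, $\D=\langle X\rangle$ for some simple $X$. Since $\D_{ad}$ is not nilpotent, we have $\D=\D_{ad}=\langle X\ot X^*\rangle$. In particular, $X$ is not invertible. The sets of simple summands of $(X\ot X^*)^{\ot n}$ increase strictly with $n$ until they reach $\Irr(\D)$. So they contain $X^*$ for $n\geq \rank(\C)$.
\end{proof}

\subsection{Invariants of links and $3$-manifolds}

Let $F$ denote the invariant of $\C$-colored ribbon graphs in $S^3$ \cite{T}, extended linearly in the colors of closed components. It is multiplicative under split unions and takes the value $d_X$ on the $X$-colored unknot. Links are oriented and, unless a framing is specified, each component has framing $0$. {\em A component with no specified color is colored by $\Omega$.} The orientation of such a component does not matter.

The Kirby color has two standard properties, which hold in every ribbon fusion category, see \cite{B} and \cite[Lemma 2.13]{Mu}.
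\begin{enumerate}
\item[(K1)] The value of $F$ does not change when a strand slides over an $\Omega$-colored component.
\item[(K2)] A $0$-framed $\Omega$-colored unknot encircling a strand colored by $W$ acts as $\delta$ times the projection of $W$ onto its maximal transparent summand.
\end{enumerate}

Let $\C$ be modular. Fix a square root $D$ of $\delta$ and put $\kappa=D^{-1}\sum_X d_X^2\theta_X$. Let $M$ be obtained by surgery on a framed link $\Lambda\subset S^3$ with $|\Lambda|$ components, and let $\sigma(\Lambda)$ be the signature of its linking matrix. Let $L\subset S^3\setminus\Lambda$ be a colored framed link. The number
\begin{equation}
\label{tau}
\tau_\C(M,\,L)=\kappa^{-\sigma(\Lambda)}\,D^{-|\Lambda|-1}\,F(\Lambda\cup L)
\end{equation}
depends only on the pair $(M,L)$ \cite{RT, T}. We write $\tau_\C(M)$ when $L$ is empty.

\subsection{Concordance and homology cobordism}

All manifolds are smooth and oriented, and closed $3$-manifolds are connected. Let $R$ be a subring of $\mathbb{Q}$. An {\em $R$-homology cobordism} between closed $3$-manifolds $M_0$ and $M_1$ is a compact $4$-manifold $W$ with $\partial W=-M_0\sqcup M_1$ and $H_*(W,M_0;\,R)=0$. By duality, $H_*(W,M_1;\,R)=0$ as well. When $R=\mathbb{Z}$ we omit it from the terminology.

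An {\em $R$-homology concordance} between colored framed links $L_0\subset M_0$ and $L_1\subset M_1$ consists of such a $W$ and disjoint framed annuli in $W$ joining the components of $L_0$ to those of $L_1$, compatibly with orientations, framings, and colors. For $W=S^3\times[0,1]$ and zero framings this is the usual concordance.

A {\em ribbon link} is a link obtained from an unlink by band sums, each of which joins two different components. Ribbon links are concordant to unlinks. The class of ribbon links is closed under deleting a component, reversing a component, and adding a $0$-framed parallel copy of a component.

\section{Invariance for nilpotent categories}
\label{section 3}

In this section $\C$ is a nilpotent modular category.

\subsection{Cancellation of handles}

\begin{proposition}
\label{cancellation}
Let $\Lambda$ be a colored framed link in $S^3$. Let $U=U_1\cup\dots\cup U_n$ be a $0$-framed unlink bounding disjoint discs that miss $\Lambda$. Let $\gamma=\gamma_1\cup\dots\cup\gamma_n$ be a framed link disjoint from $\Lambda\cup U$. Suppose that the determinant of the matrix $A_{ij}=\lk(U_i,\gamma_j)$ is coprime to $\FPdim(\C)$. Then
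\[
F(\Lambda\cup U\cup\gamma)=\delta^n\,F(\Lambda).
\]
\end{proposition}
\begin{proof}
Expand the Kirby colors on $\gamma$, and consider a non-zero term, in which $\gamma_j$ has a simple color $X_j$. Let $\D=\langle X_1,\dots,X_n\rangle$. Let $B$ be the universal grading group of $\D$, written additively, and let $b_j\in B$ be the degree of $X_j$. The elements $b_j$ generate $B$. The order of $B$ divides $\FPdim(\D)$, and hence $\FPdim(\C)$.

The disc bounded by $U_i$ meets only strands of $\gamma$. By (K2), the tensor product of their colors, dualized according to orientations, contains $\be$. Taking degrees, we get
\[
\sum_{j} A_{ij}\,b_j=0,\qquad i=1,\dots,n.
\]
Since $\det(A)$ is coprime to $|B|$, all $b_j$ vanish. Thus $B=0$ and $\D=\D_{ad}$. But $\D$ is nilpotent, so $\D=\Vect$.

So only the term with $X_1=\dots=X_n=\be$ can be non-zero. In this term $\gamma$ can be erased. Then $U$ is a split unlink, and it contributes $\delta^n$.
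\end{proof}

\subsection{Homology concordance}

\begin{theorem}
\label{invariance}
Let $R\subset\mathbb{Q}$ be a subring in which no prime divisor of $\FPdim(\C)$ is invertible. If $(M_0,L_0)$ and $(M_1,L_1)$ are $R$-homology concordant, then
\[
\tau_\C(M_0,\,L_0)=\tau_\C(M_1,\,L_1).
\]
\end{theorem}
\begin{proof}
We use standard handle theory \cite{GS}. Let $E\subset W$ be the exterior of the annuli and let $E_i\subset M_i$ be the exterior of $L_i$. Then $E$ is a cobordism from $E_0$ to $E_1$ which is a product on the boundary. By excision, $H_*(E,E_0;\,R)=0$. Since $E$, $E_0$, and $E_1$ are connected, $E$ has a handle decomposition relative to $E_0$ with handles of indices $1,2,3$ only. Its integral chain complex
\[
0\to C_3\xrightarrow{\partial_3}C_2\xrightarrow{\partial_2}C_1\to 0
\]
becomes exact after tensoring with $R$.

Write $C_2=P\oplus\ker(\partial_2)$. The maps $\partial_2:P\to C_1$ and $\partial_3:C_3\to\ker(\partial_2)$ are given by square integer matrices that are invertible over $R$. So their determinants are non-zero and coprime to $\FPdim(\C)$. After sliding $2$-handles over one another, we may assume that the $2$-handles form a basis of $P$ together with a basis of $\ker(\partial_2)$.

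Consider the level of $E$ obtained by attaching the $1$-handles and the $2$-handles from $P$. Glue the tubular neighborhood of the link back into this level, and call the resulting pair $(M,L)$.

Let $\Lambda$ be a surgery link for $M_0$ and let $n$ be the rank of $C_1$. On the boundary, attaching the $1$-handles amounts to $0$-surgery on an $n$-component unlink $U$ split from $\Lambda\cup L_0$. The $2$-handles from $P$ are attached along a framed link $\gamma$, and $(\lk(U_i,\gamma_j))$ is the matrix of $\partial_2|_P$. Proposition~\ref{cancellation} gives
\[
F(\Lambda\cup U\cup\gamma\cup L_0)=D^{2n}\,F(\Lambda\cup L_0).
\]
With respect to the linking matrix, the rational span of the components of $U$ is isotropic, is orthogonal to $\Lambda$, and pairs non-degenerately with the span of $\gamma$. Hence $\sigma(\Lambda\cup U\cup\gamma)=\sigma(\Lambda)$. By \eqref{tau}, we get $\tau_\C(M,L)=\tau_\C(M_0,L_0)$.

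Now turn $E$ upside down. The pair $(M,L)$ is obtained from $(M_1,L_1)$ by attaching the $1$-handles dual to the $3$-handles and the $2$-handles dual to those from $\ker(\partial_2)$. Up to signs, their incidence matrix is the transpose of that of $\partial_3$. The same argument gives $\tau_\C(M,L)=\tau_\C(M_1,L_1)$.
\end{proof}

\section{Ribbon links detecting non-nilpotent categories}
\label{section 4}

In this section $\C$ is a reduced ribbon fusion category. For an object $W$ set
\[
m(W)=\sum_{Y\in\Irr(\C')}[W:Y].
\]
For integers $a,b\geq 0$ with $a+b\geq 1$ define
\begin{equation}
\label{Sigma}
\Sigma_\C(a,b)=\sum_{X\in\Irr(\C)} m\big(X^{\ot a}\ot (X^*)^{\ot b}\big)^2\; d_X^{\,2-2(a+b)}.
\end{equation}
Every term is non-negative, because $d_X$ is real. Each transparent $X$ contributes $1$.

\subsection{The links $\Gamma(a,b)$}
\label{section 4.1}

Put $t=a+b$. Take an unknot $U$ together with $t$ parallel meridians, oriented so that $a$ of them link $U$ positively and $b$ of them link it negatively. Take a second copy of this link, with central unknot $U'$, separated from the first copy by a sphere.

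Choose $2t-1$ disjoint bands, missing $U\cup U'$ and compatible with orientations, that join the $2t$ meridians into a single knot $\gamma$. Around each band put a small unknot, called its {\em belt}. The belt bounds a small disc which meets the band in a transverse arc and misses everything else. Let $V$ be the union of $U'$ and the belts, and let
\[
\Gamma(a,b)=V\cup U\cup\gamma,
\]
with all framings zero. The zero framing of $\gamma$ is the one induced by the band sum, since the meridians are mutually unlinked.

The sublink $V\cup U$ is an unlink, and $V$ has $2t$ components. We have $\lk(\gamma,U)=\lk(\gamma,U')=a-b$, and all other linking numbers vanish.

\begin{proposition}
\label{value of Gamma}
For any choice of the bands, $F(\Gamma(a,b))=\delta^{2t+1}\,\Sigma_\C(a,b)$.
\end{proposition}
\begin{proof}
Color $\gamma$ by a simple object $X$. Each belt encircles $X\ot X^*$, whose maximal transparent summand is $\be$ by Section~\ref{section 2.1}. The projection onto this summand is $d_X^{-1}$ times the composition of a cap and a cup. So by (K2) we may erase a belt and cut its band, at the cost of a factor $\delta/d_X$.

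After doing this for all $2t-1$ bands, we are left with the split union of the two original links, with all meridians colored by $X$. Each of them is a Hopf link with colors $\Omega$ and $W_X=X^{\ot a}\ot(X^*)^{\ot b}$. By (K2) its value is $\delta\,m(W_X)$. Therefore
\[
F(\Gamma(a,b))=\sum_{X\in\Irr(\C)} d_X\left(\frac{\delta}{d_X}\right)^{2t-1}\big(\delta\,m(W_X)\big)^2=\delta^{2t+1}\,\Sigma_\C(a,b). \qedhere
\]
\end{proof}

\begin{remark}
The second copy $U'$ makes the exponent of $d_X$ even. Without it, the terms could have different signs when $\C$ is not unitary.
\end{remark}

\subsection{The ribbon links $L_n$}

\begin{proposition}
\label{Ln}
For every $n\geq 1$ there is a ribbon link $L_n$ with $4n+2$ components such that, for every reduced ribbon fusion category $\C$,
\begin{equation}
\label{value of Ln}
\frac{F(L_n)}{\delta^{4n+2}}=\frac{\Sigma_\C(n+1,n)}{\rank(\C')}.
\end{equation}
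\end{proposition}
\begin{proof}
We make a particular choice of the bands in $\Gamma=\Gamma(n+1,n)$. Place the $2n+1$ meridians of $U$ in a row on the boundary torus of a tubular neighborhood of $U$, with alternating orientations. Join each of them to the next one by a band lying in the annulus between them. The result is a simple closed curve $\alpha$ on the torus. It is homologous, and hence isotopic, to a meridian. Construct $\alpha'$ around $U'$ in the same way.

Join $\alpha$ to $\alpha'$ by a band that crosses the separating sphere once. Then $U\cup\gamma$ is a connected sum of the Hopf link $U\cup\alpha$ and the unknot $\alpha'$. So it is a Hopf link, and $\gamma$ bounds an embedded disc $\Delta$ meeting $U$ transversely in one point.

We may assume that $V$ is transverse to $\Delta$. For each point of $V\cap\Delta$ take a $0$-framed parallel copy of $U$ that crosses $\Delta$ with the opposite sign. Join the two intersection points by an arc in $\Delta$, choosing all these arcs disjoint. Band sums along the arcs are slides of $V$ over $U$, and they remove all intersections of $V$ with $\Delta$. Let $L_n$ be the link into which $V$ is transformed.

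The link $V$ and the parallel copies of $U$ form a $0$-framed unlink, and each copy is attached by exactly one band. Hence $L_n$ is a $0$-framed ribbon link with $4n+2$ components. Its construction does not involve $\C$.

By (K1), we have $F(\Gamma)=F(L_n\cup U\cup\gamma)$. In the latter link $\gamma$ encircles only $U$. By (K2), we may erase $\gamma$, multiply by $\delta$, and replace the color of $U$ by $\sum_{Y\in\Irr(\C')}Y$. An unknot with a transparent color can be split off from the rest of a link. So
\[
F(\Gamma)=\delta\,\rank(\C')\,F(L_n).
\]
It remains to apply Proposition~\ref{value of Gamma} with $t=2n+1$.
\end{proof}

For modular $\C$, equation \eqref{value of Ln} is formula \eqref{intro formula}.

\begin{corollary}
\label{strict}
If $\C$ is not nilpotent and $n\geq\rank(\C)$, then $\Sigma_\C(n+1,n)>\rank(\C')$ and $F(L_n)>\delta^{4n+2}$.
\end{corollary}
\begin{proof}
Transparent objects contribute $\rank(\C')$ to \eqref{Sigma}. The object $X$ from Lemma~\ref{perfect object} is not invertible, so it is not transparent, and its term is positive.
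\end{proof}

\section{The classification}
\label{section 5}

\subsection{Link invariants}

\begin{theorem}
\label{main links}
Let $\C$ be an admissible ribbon fusion category, for example a modular or a unitary one. The following are equivalent:
\begin{enumerate}
\item[(i)] $\bC$ is nilpotent;
\item[(ii)] $F$ takes equal values on concordant $\C$-colored links;
\item[(iii)] $F(L;\,X_1,\dots,X_s)=d_{X_1}\cdots d_{X_s}$ for all ribbon links $L$ and all colors;
\item[(iv)] $F(L_n)=\delta^{4n+2}$ for some $n\geq\rank(\bC)$.
\end{enumerate}
\end{theorem}
\begin{proof}
Assume (i). The center $\Z(\bC)$ is modular, and it is nilpotent by (N1). The ribbon functors $\C\to\bC\to\Z(\bC)$ preserve link invariants. So (ii) follows from Theorem~\ref{invariance}, applied to $\Z(\bC)$ with $R=\mathbb{Z}$ and $W=S^3\times[0,1]$.

Condition (ii) implies (iii) because ribbon links are concordant to unlinks. Condition (iii) implies (iv) by linearity.

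Finally, by \eqref{Phi Omega} the ratio $F(L_n)/\delta^{4n+2}$ is the same for $\C$ and for $\bC$. So (iv) implies (i) by Corollary~\ref{strict}.
\end{proof}

In the unitary case one can decide the question for each color separately.

\begin{corollary}
\label{one color}
Let $\C$ be a ribbon fusion category in which all simple objects have positive dimension, and suppose that $\C=\langle X\rangle$ for a non-zero object $X$. The link invariant $L\mapsto F(L;\,X,\dots,X)$ is a concordance invariant if and only if $\bC$ is nilpotent.
\end{corollary}
\begin{proof}
Sufficiency is contained in Theorem~\ref{main links}. For the converse, let $Y=X\oplus X^*$. Multiplication by $Y$ in the Grothendieck ring is given by a symmetric irreducible non-negative matrix. It has the positive eigenvector $\Omega$, with eigenvalue $d_Y$. By the Frobenius-Perron theorem this eigenvalue is simple, so the orthogonal projection onto $\mathbb{C}\Omega$ is a polynomial in this matrix. The projection sends $\be$ to $\Omega/\delta$. Hence there is a polynomial $q$ with $q(Y)=\Omega$ and $q(d_Y)=\delta$.

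Let $L$ be a ribbon link with $s$ components. Its value with colors $Y^{\ot k_1},\dots,Y^{\ot k_s}$ is a sum of values of $X$-colored links obtained from $L$ by deleting components, taking parallel copies, and changing orientations. These links are ribbon, so they have the same values as unlinks. It follows that $F(L)=q(d_Y)^s=\delta^s$. Thus condition (iv) of Theorem~\ref{main links} holds.
\end{proof}

\subsection{Invariants of $3$-manifolds}

\begin{theorem}
\label{main manifolds}
Let $\C$ be a modular category and let $R$ be a subring of $\mathbb{Q}$. The following are equivalent:
\begin{enumerate}
\item[(i)] $\C$ is nilpotent and no prime divisor of $\FPdim(\C)$ is invertible in $R$;
\item[(ii)] $\tau_\C$ is an $R$-homology cobordism invariant;
\item[(iii)] $|\tau_\C|$ is an $R$-homology cobordism invariant.
\end{enumerate}
\end{theorem}
\begin{proof}
By Theorem~\ref{invariance}, (i) implies (ii), and (ii) clearly implies (iii).

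Assume (iii). Let $M(a,b)$ be obtained by surgery on $\Gamma(a,b)=V\cup U\cup\gamma$. Let $M_0$ be obtained by surgery on $V$; it is a connected sum of $2t$ copies of $S^1\times S^2$. Since $V\cup U$ is an unlink, there is a cobordism from $M_0$ to $M(a,b)$ with one $1$-handle, corresponding to $U$, and one $2$-handle, attached along $\gamma$. The boundary map of its chain complex is multiplication by $\pm(a-b)$. So it is an $R$-homology cobordism whenever $a-b\in R^\times$.

The link $\Gamma(a,b)$ has $2t+2$ components and signature $0$. By \eqref{tau} and Proposition~\ref{value of Gamma},
\[
\tau_\C(M(a,b))=D^{2t-1}\,\Sigma_\C(a,b),\qquad \tau_\C(M_0)=D^{2t-1}.
\]
Hence $\Sigma_\C(a,b)=1$ whenever $a-b\in R^\times$. Taking $(a,b)=(n+1,n)$, we see from Corollary~\ref{strict} that $\C$ is nilpotent.

Let $p$ be a prime divisor of $\FPdim(\C)$. By (N3), $\C$ has a non-trivial subcategory of $p$-power dimension. The last non-trivial term of its adjoint series is pointed, so $\C$ has an invertible object of order $p$. This object and $\be$ each contribute $1$ to $\Sigma_\C(p,0)$. Thus $\Sigma_\C(p,0)\geq 2$, and $p\notin R^\times$.
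\end{proof}

In particular, $\tau_\C$ is a rational homology cobordism invariant only for $\C=\Vect$.

\begin{corollary}
\label{TV}
The Turaev-Viro invariant of a spherical fusion category $\A$ is a homology cobordism invariant if and only if $\A$ is a Deligne product of fusion categories of prime power Frobenius-Perron dimension.
\end{corollary}
\begin{proof}
This invariant equals $\tau_{\Z(\A)}$ \cite{TV}. So we must show that $\Z(\A)$ is nilpotent exactly when $\A$ is such a product. If $\A$ is such a product then so is $\Z(\A)$, and (N3) applies.

Conversely, let $\Z(\A)$ be nilpotent and let $p$ be a prime. By (N3), $\Z(\A)=\C_1\bt\C_2$, where $\FPdim(\C_1)$ is a power of $p$ and $\FPdim(\C_2)$ is prime to $p$. The category $\A$ is equivalent to the category of modules over a Lagrangian algebra $A\in\Z(\A)$ \cite{DMNO}. Let $A_i$ be the maximal subobject of $A$ lying in $\C_i$. By \cite[Section 3]{DNO}, the category of local $A_1$-modules in $\C_1$ is equivalent to the reverse of the category of local $A_2$-modules in $\C_2$.

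These two categories are nilpotent by (N1). Their dimensions are therefore integers, and they divide $\FPdim(\C_1)$ and $\FPdim(\C_2)$, respectively. So both categories are trivial. Thus each $A_i$ is Lagrangian, $A=A_1\bt A_2$, and $\A\cong(\C_1)_{A_1}\bt(\C_2)_{A_2}$. The first factor has $p$-power dimension and the second has center $\C_2$. The claim follows by induction on the number of primes.
\end{proof}

For instance, the Dijkgraaf-Witten invariant of a finite group $G$, twisted by any $3$-cocycle, is a homology cobordism invariant if and only if $G$ is nilpotent.

\section{Computing the invariants: knots and examples}
\label{section 6}

\subsection{Band sums with half-gropes}

We recall a notion from \cite{CT}. A {\em half-grope of class $1$} in $S^3$ is a framed knot, which is regarded as its own boundary. A {\em half-grope of class $k\geq 2$} is an embedded complex consisting of a once-punctured torus $T$, the bottom stage, and a half-grope of class $k-1$ attached along its boundary to a non-separating simple closed curve on $T$. Its boundary is $\partial T$, framed by $T$.

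\begin{lemma}
\label{grope}
Let $\C$ be a ribbon fusion category with $\C^{(j+k-1)}=\Vect$. Let $\Lambda$ be a colored ribbon graph with a strand colored by a simple object $X\in\C^{(j)}$. Let $H$ be a half-grope of class $k$ disjoint from $\Lambda$. Let $\Lambda'$ be obtained by joining this strand to $\partial H$ by a band whose interior misses $\Lambda\cup H$. Then $F(\Lambda')=F(\Lambda)$.
\end{lemma}
\begin{proof}
We use induction on $k$. If $k=1$ then $X=\be$, and there is nothing to prove.

Let $k\geq2$, and let $H_1$ be the half-grope of class $k-1$ attached along a curve $c\subset T$. Write $T$ as the union of an annulus $B$ and a $1$-handle $h$, so that $c$ consists of an arc $c_B$ crossing $B$ and the core $c_h$ of $h$. We may assume that the band is attached away from $h$. Let $c\times[0,1]$ be a collar of $c=c\times\{0\}$ in $H_1$; for $k=2$ take a thin annulus normal to $T$. Let $H_1^-$ be the copy of $H_1$ with boundary $c\times\{1\}$.

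Two oppositely oriented $X$-colored strands of $\Lambda'$ run along $h$. Write $\id_{X\ot X^*}=\sum_s\iota_s\pi_s$, where $\iota_s\pi_s$ factors through a simple object $Y_s\in\C^{(j+1)}$. Placing $\pi_s$ and $\iota_s$ at the two ends of $h$, we get $F(\Lambda')=\sum_sF(\Lambda'_s)$, where $\Lambda'_s$ has a single $Y_s$-colored strand along $c_h$.

Let $T_0$ be obtained from $T$ by replacing $h$ by a handle perpendicular to the collar, with core
\[
(\partial c_B\times[0,\tfrac12])\cup(c_B\times\{\tfrac12\}).
\]
Let $\Lambda_s$ be defined like $\Lambda_s'$, with $T_0$ in place of $T$. Join the $Y_s$-colored strand of $\Lambda_s$ to $\partial H_1^-$ by the band $c_B\times[\frac12,1]$. The result is isotopic to $\Lambda_s'$, by pushing across $c_h\times[0,1]$. The framings agree, since all of them are induced by the collar. By the induction hypothesis, $F(\Lambda_s')=F(\Lambda_s)$.

Summing over $s$, we see that $F(\Lambda')$ equals the value of the band sum of $\Lambda$ with $\partial T_0$. Compressing $T_0$ along the disc $c_B\times[0,\frac12]$ gives a disc bounded by $\partial T_0$ that misses $\Lambda$ and the interior of the band. So this band sum is isotopic to $\Lambda$.
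\end{proof}

\subsection{The values on knots}

We need two known results about Habiro's $C_k$-moves \cite{H}.

First, two knots related by a $C_k$-move cobound an embedded grope whose bottom stage is a boundary connected sum of an annulus and bottom stages of half-gropes of class $k$ \cite[Theorem 4]{CT}. So they are related by a sequence of band sums as in Lemma~\ref{grope}.

Second, for every $k$, two knots with the same Arf invariant are related by a sequence of concordances and $C_k$-moves. See \cite[Section 5]{MY}, and also \cite{Ng}.

\begin{theorem}
\label{knots}
Let $\C$ be a nilpotent ribbon fusion category and let $X\in\C$ be simple. For every knot $K$,
\[
F(K;\,X)=\begin{cases} d_X & \text{if } d_X\in\mathbb{Z},\\ (-1)^{\Arf(K)}\,d_X & \text{if } d_X\notin\mathbb{Z}.\end{cases}
\]
\end{theorem}
\begin{proof}
The function $J(K)=F(K;X)/d_X$ is multiplicative under connected sum. It is a concordance invariant, by Theorem~\ref{invariance} applied to $\Z(\C)$. By Lemma~\ref{grope}, it is unchanged by $C_k$-moves when $\C^{(k-1)}=\Vect$. So it depends only on the Arf invariant, and $J(K)=\varepsilon^{\Arf(K)}$ for some $\varepsilon=\pm1$.

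To find $\varepsilon$ we use the torus knots $T(2,l)$, with $l$ odd and positive. For a simple summand $Y$ of $X\ot X$, let $\beta_Y$ be the operator on $\Hom(Y,X\ot X)$ given by the braiding, divided by $\theta_X$. Then
\begin{equation}
\label{torus}
F(T(2,l);\,X)=\sum_Y d_Y\,\Tr(\beta_Y^{\,l}).
\end{equation}
By (N2), the integer $\FPdim(X\ot X)$ is a sum of numbers $\FPdim(Y)$, which are positive square roots of integers. So each of them is an integer, and $d_Y\in\mathbb{Z}$.

The operator $\beta_Y^2$ is the scalar $\theta_Y\theta_X^{-4}$, which is a root of unity by Vafa's theorem \cite{EGNO}. Choose $N$ divisible by $8$ with $\beta_Y^N=1$ for all $Y$. Formula \eqref{torus} for $l=1$ shows that $d_X$ lies in the $N$th cyclotomic field. For $l$ coprime to $N$, let $\sigma_l$ be the automorphism of this field raising $N$th roots of unity to the power $l$. Then \eqref{torus} gives
\[
\sigma_l(d_X)=F(T(2,l);\,X)=\varepsilon^{\Arf(T(2,l))}\,d_X.
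\]
The knot $T(2,l)$ has determinant $l$, so its Arf invariant is $1$ when $l\equiv 3 \pmod 8$ \cite[Chapter 10]{L}. There are such $l$ coprime to $N$. Hence $\varepsilon=1$ if and only if the algebraic integer $d_X$ is rational.
\end{proof}

\begin{corollary}
If an admissible ribbon fusion category satisfies the conditions of Theorem~\ref{main links}, then all its colored knot invariants are functions of the Arf invariant.
\end{corollary}
\begin{proof}
Apply Theorem~\ref{knots} to the simple summands of $\Phi(X)\in\bC$.
\end{proof}

\begin{remark}
The necessity part of Theorem~\ref{main links} uses links with many components. We do not know whether concordance invariance on knots alone forces $\bC$ to be nilpotent.
\end{remark}

\subsection{Examples}

\begin{example}
Let $\C$ be a Fibonacci category, with simple objects $\be$ and $X$ and $X\ot X\cong\be\oplus X$. For the six-component ribbon link $L_1$, formula \eqref{intro formula} gives
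\[
F(L_1)/\delta^6=1+d_X^{-4}.
\]
This exceeds $1$ for both values $d_X=(1\pm\sqrt5)/2$.
\end{example}

\begin{example}
Let $\C=\Z(\Rep(S_3))$. Its simple objects are self-dual. Those with $[X^{\ot3}:\be]\neq0$ are $\be$ and the four objects of dimension $2$, and the multiplicity is $1$ in each case. So $F(L_1)/\delta^6=5/4$. Thus solvability of a category does not suffice for concordance invariance.
\end{example}

\begin{example}
Let $\C$ be nilpotent, and let $L$ be the untwisted Bing double of a knot $K$, colored by simple objects $X$ and $Y$. The Bing pattern meets a meridian disc of the solid torus in two oppositely oriented points of the first component. Hence $F(L;X,Y)=\sum_Z c_Z\,F(K;Z)$, where $Z$ runs over the simple summands of $X\ot X^*$ and the coefficients $c_Z$ do not depend on $K$. As in the proof of Theorem~\ref{knots}, these $Z$ have integer dimensions, so $F(K;Z)=d_Z$. Therefore $L$ has the same invariants as the two-component unlink, for every $K$.
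\end{example}

\end{document}
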